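# Flux flow dissipation from quantized vortex core levels, to all orders in disorder and velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The levels in the core of a two dimensional vortex are discrete, and lowest order perturbation theory predicts exponentially small dissipation at low velocities. We study the standard model of these levels, with spacing $\omega_0$ and Gaussian impurity backscattering at a rate $1/\tau$, without expanding in the disorder or the velocity. The friction force is shown to equal $\omega_0\tau$ times the transverse impurity force, at every velocity and every $\omega_0\tau$. In the moderately clean limit the Bardeen-Stephen viscosity is exact throughout the crossover from adiabatic to fast motion, of which only the two ends were known. This limit also holds for impurities of finite strength. From the Landau-Zener rate we obtain the low velocity viscosity in closed form for all $\omega_0\tau$. The response at the lowest voltages is ohmic, and level quantization reduces it by a factor $\exp(-\pi\omega_0\tau/2)$.

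---

A type-II superconductor becomes resistive when its vortices move. At low temperatures the energy is absorbed in the cores [1], whose bound states form a ladder of spacing $\omega_0\sim\Delta^2/E_F$ [2]. The kinetic equation treats this ladder as a continuum. For the force that the impurities exert on a vortex of velocity $\mathbf v$, it gives [3,4]

$$
\mathbf F=-\eta\,\mathbf v+\eta'\,\hat z\times\mathbf v,\qquad
\eta_{\rm kin}=\frac{\pi n\gamma}{1+\gamma^2},\qquad
\eta'_{\rm kin}=\frac{\pi n\gamma^2}{1+\gamma^2}.
\tag{1}
$$

Here $\hbar=1$, $\gamma=1/\omega_0\tau$, and $n=k_F^2/2\pi$ is the electron density of a layer. In the moderately clean limit, $\gamma\gg1$, the viscosity takes the Bardeen-Stephen value $\pi n\omega_0\tau$.

Guinea and Pogorelov [5] pointed out that a slow vortex resolves the individual levels. At second order in the impurity potential they found a non-ohmic law, $I\propto\exp(-V_0/V)$. Later work showed that impurities can also push two levels together and cause Landau-Zener transitions. This was studied for a single strong impurity [6] and for a core with random matrix statistics [7]. Koulakov and Larkin [8] derived a microscopic model with many impurities, in which the levels form two equidistant combs.

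The closest result to ours is due to Skvortsov, Ivanov and Blatter [9]. For $\gamma\gg1$ they solved this model separately for very slow and very fast motion, and found $\eta=\pi n\omega_0\tau$ in both limits. Wilkinson [10] had found the same coincidence for driven unitary random matrices. There it has been conjectured to hold at all velocities [11], and checked to four loops in the high velocity expansion [12]. We know of no solution of the crossover in either problem.

We will treat the vortex at arbitrary velocity. An exact identity leads to a relation between $\eta$ and $\eta'$ for all $v$ and $\gamma$, Eq. (20), and to the viscosity in the whole moderately clean crossover, Eq. (22). Both are proved within the model, with error bounds. We then extend the Landau-Zener calculation of Ref. [9] to all $\gamma$, Eq. (26).

The model [8,9] assumes s-wave pairing and $k_F\xi\gg1$, where $\xi$ is the coherence length. A core state is a function of the direction of the momentum $\mathbf k_\theta=k_F(\cos\theta,\sin\theta)$, which precesses at the rate $\omega_0$. Impurities reverse this momentum. The amplitudes for $\mp\mathbf k_\theta$ form a spinor on $0\le\theta\le\pi$, with $\Psi(0)=-i\sigma_y\Psi(\pi)$. For a vortex at $\mathbf X=vt\,\hat x$,

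$$
H=\omega_0\left(-i\partial_\theta+\tfrac12\,\mathbf h\cdot\boldsymbol\sigma\right),\qquad
\mathbf h=e^{2(\mathbf k_\theta\cdot\mathbf X)Z}\,\mathbf w(\theta).
\tag{2}
$$

We write $[\mathbf y]$ for the matrix of the operation $\mathbf y\times$, and $Z=[\hat z]$. The backscattering amplitude $\mathbf w$ lies in the $xy$ plane. The motion changes its phase, and the much slower change of its envelope is neglected. For many weak impurities it is Gaussian, with

$$
\langle w_i(\theta)\,w_j(\theta')\rangle=\gamma\,\delta_{ij}\,\delta(\theta-\theta').
\tag{3}
$$

White noise is understood as the limit of smooth noise. The disorder is static, so a quasiparticle meets the same $\mathbf w$ on every half turn. A Doppler shift would add a time independent multiple of $\sigma_z$ to $H$, which can be absorbed in the random phase of $\mathbf w$.

The many fermion problem reduces exactly to a classical one. For $\theta'\to\theta$, the one body density matrix has the form

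$$
\rho(\theta,\theta')=\frac{1}{2\pi i(\theta-\theta')}+\frac12\Big(\mathbf m-\frac{\mathbf h}{2\pi}\Big)\cdot\boldsymbol\sigma+\dots
$$

The pole comes from the filled levels, and a finite multiple of the unit matrix decouples. In the equation $i\dot\rho=[H,\rho]$, the pole multiplies $\mathbf h(\theta)-\mathbf h(\theta')$ and leaves a finite term. With $D=\omega_0^{-1}\partial_t+\partial_\theta$, the result is

$$
D\mathbf m=\mathbf h\times\mathbf m+\frac{\partial_t\mathbf h}{2\pi\omega_0}.
\tag{4}
$$

This is the usual anomaly equation of a chiral fermion (see Ref. [4] for spectral flow in a vortex core). Since $(\mathbf h\times\mathbf m)_z=Dm_z$ and $\mathbf k_\theta m_z$ is periodic, the force $-\langle\nabla_{\mathbf X}H\rangle$ is

$$
\mathbf F=-\omega_0\int\mathbf k_\theta\,(\mathbf h\times\mathbf m)_z\,d\theta
=-\dot{\mathbf P}+\omega_0\,\hat z\times\mathbf P,\qquad
\mathbf P=\int\mathbf k_\theta\,m_z\,d\theta .
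\tag{5}
$$

Integrals without limits run from $0$ to $\pi$.

The substitution $\mathbf m=(k_Fv/\pi\omega_0)(\mathbf s+\cos\theta\,\hat z)$ turns Eq. (4) into $D\mathbf s=\mathbf h\times\mathbf s+\sin\theta\,\hat z$. We follow a characteristic, $\omega_0(t-t_0)=N\pi+\theta$, where $N$ counts half turns. Along it the phase of $\mathbf h$ is $N\Lambda\cos\theta$, with

$$
\Lambda=2\pi k_Fv/\omega_0,
$$

plus a part independent of $N$, which we absorb in $\mathbf w$. In a frame rotated by $N\Lambda\cos\theta$ about $\hat z$,

$$
\partial_\theta\mathbf s=(\mathbf w+N\Lambda\sin\theta\,\hat z)\times\mathbf s+\sin\theta\,\hat z .
\tag{6}
$$

Between half turns, $\mathbf s$ is multiplied by $C=e^{-\Lambda Z}\,{\rm diag}(-1,1,-1)$, a rotation by $\pi$ about a fixed axis in the $xy$ plane.

Let $\mathbf s_N$ be the value at the start of half turn $N$, and take $\mathbf s_0=0$ for now. We average $\omega_0\hat z\times\mathbf P$ over the disorder and over $K$ half turns. Using $\partial_\theta|\mathbf s|^2=2s_z\sin\theta$, we obtain

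$$
\begin{aligned}
\eta_K&=\frac{2n}{K}\sum_{N=0}^{K-1}\int\sin\theta\,\langle s_z\rangle\,d\theta=\frac nK\,\langle|\mathbf s_K|^2\rangle,\\
\eta'_K&=\pi n+\frac{2n}{K}\sum_{N=0}^{K-1}\int\cos\theta\,\langle s_z\rangle\,d\theta .
\end{aligned}
\tag{7}
$$

If $\mathbf w$ were drawn afresh on each half turn, these expressions would tend to Eq. (1). All effects of level quantization come from the correlations between half turns.

Let $R_N(\theta)$ be the rotation that solves the homogeneous part of Eq. (6), with $R_N(0)=1$. We define

$$
T_{N+1,N}=CR_N(\pi),\qquad T_{N,p}=T_{N,N-1}\cdots T_{p+1,p},\qquad \mathbf e_N(\theta)=R_N(\theta)^{-1}\hat z .
$$

Three properties of these quantities will be needed. The first is that $\mathbf e_N$ is a Brownian motion on the unit sphere. In Itô form, with $d\mathbf W=\mathbf w\,d\theta$,

$$
d\mathbf e_N=-\gamma\,\mathbf e_N\,d\theta-R_N^{-1}(d\mathbf W\times\hat z),\qquad
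\langle\mathbf e_N(\theta)\cdot\mathbf e_N(\theta')\rangle=e^{-\gamma|\theta-\theta'|}.
\tag{8}
$$

The second is stationarity. The noise $\mathbf w'=e^{\Lambda\cos\theta\,Z}\mathbf w$ has the same distribution as $\mathbf w$, and

$$
R_{N+1}(\theta;\mathbf w)=e^{-\Lambda\cos\theta\,Z}\,R_N(\theta;\mathbf w')\,e^{\Lambda Z}.
\tag{9}
$$

Consider the propagator between two passages through the same angle, $L_{N,p}(\theta)=R_N(\theta)\,T_{N,p}\,R_p(\theta)^{-1}$. By Eq. (9) and $CZ=-ZC$, raising both indices by one only conjugates it, in distribution, by a rotation about $\hat z$. Hence $A_j(\theta)=\langle{\rm tr}\,ZL_{p+j,p}(\theta)\rangle$ does not depend on $p$. It satisfies

$$
\int\sin\theta\,A_j(\theta)\,d\theta=0,\qquad
\Big|\sum_{j=1}^N\frac{A_j(\theta)}{j}\Big|\le4 .
\tag{10}
$$

To obtain the first relation, integrate $\partial_\theta\,{\rm tr}\,L_{p+j,p}=j\Lambda\sin\theta\;{\rm tr}\,ZL_{p+j,p}$. The end values are ${\rm tr}\,T_{p+j,p}$ and ${\rm tr}\,T_{p+j+1,p+1}$, which have equal averages. For the second, let $\zeta=(\hat x+i\hat y)/\sqrt2$. The numbers $\langle\zeta^\dagger L_{N,p}\zeta\rangle$ form a Gram matrix that depends only on $N-p$. By Herglotz's theorem they are the Fourier coefficients of a probability measure $\nu$. Their imaginary parts give $A_j=2\int_{-\pi}^{\pi}\sin(j\omega)\,d\nu(\omega)$, and the partial sums of $\sum_j\sin(j\omega)/j$ are bounded by 2.

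The third property is a reflection symmetry. If the source $\sin\theta\,\hat z$ in Eq. (6) is replaced by $c(\theta)\hat z$, the solution is

$$
\mathbf s^c_N=\sum_{p=0}^{N-1}\int c(\theta)\,\mathbf y_N\,d\theta,\qquad \mathbf y_N=T_{N,p}\,\mathbf e_p(\theta).
\tag{11}
$$

Its squared length involves only $zz$ elements of propagators. Running the characteristic backwards, $N\to K-1-N$ and $\theta\to\pi-\theta$, reproduces the homogeneous problem with noise $-\mathbf w(\pi-\theta)$ and a shifted index. By stationarity, $\langle|\mathbf s_K^c|^2\rangle$ is unchanged under $c(\theta)\to c(\pi-\theta)$. It follows that $\langle\mathbf s_K\cdot\mathbf s_K^{\cos}\rangle=0$.

We can now sum the correlations between half turns. Let $q(\theta)=\gamma\sin\theta-\cos\theta$. By Eq. (8), this particular weight produces a pure Itô integral:

$$
\mathbf q_N\equiv\int q\,\mathbf e_N\,d\theta=\int\sin\theta\,(\gamma\mathbf e_N\,d\theta+d\mathbf e_N)
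=-\int\sin\theta\,R_N^{-1}(d\mathbf W\times\hat z).
\tag{12}
$$

In particular, $\langle|\mathbf q_N|^2\rangle=\pi\gamma$. For a constant vector $\mathbf b$ we have $\mathbf b\cdot\mathbf q_N=-\int\delta\mathbf w\cdot d\mathbf W$, where

$$
\delta\mathbf w(\theta)=\sin\theta\;\hat z\times R_N(\theta)\mathbf b .
$$

This vector is bounded, lies in the $xy$ plane, and depends only on the noise at smaller angles. Gaussian integration by parts in Bismut's form [13] therefore applies:

$$
\langle G\;\mathbf b\cdot\mathbf q_N\rangle=-\gamma\,\langle\delta G\rangle .
\tag{13}
$$

Here $G$ is any polynomial in the propagators, and $\delta G$ is its first order change under $\mathbf w\to\mathbf w+\delta\mathbf w$.

The shift acts on every earlier half turn, since all of them share the same noise. Its effect on half turn $k<N$ is a total derivative,

$$
R_k^{-1}\delta\mathbf w=\frac{\partial_\theta\big(R_k^{-1}R_N\mathbf b\big)}{(N-k)\Lambda},
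\tag{14}
$$

as follows from Eq. (6). The same device is used for the transfer matrices of integrable systems [14].

Fix $p<N$ and $\theta$ in Eq. (11). The shift rotates $\mathbf y_N$ by the vector $\sum_{k=p}^{N-1}T_{N,k}\int R_k^{-1}\delta\mathbf w\,d\theta'$, where the integral starts at $\theta$ for $k=p$. By Eq. (14), $\delta\mathbf y_N=(M\mathbf b)\times\mathbf y_N$, with

$$
\Lambda M=\sum_{j=1}^{N-p}\frac{T_{N,N+1-j}\,T_{N+1,N}}{j}-\sum_{j=1}^{N-p-1}\frac{T_{N,N-j}}{j}
-\frac{T_{N,p}\,R_p(\theta)^{-1}R_N(\theta)}{N-p}.
\tag{15}
$$

We set $G=\mathbf b\cdot\mathbf y_N$ in Eq. (13) and sum over three orthonormal vectors $\mathbf b$. This gives $\langle\mathbf q_N\cdot\mathbf y_N\rangle=\gamma\langle{\rm tr}\,[\mathbf y_N]M\rangle$. The trace is cyclic, and $T[\mathbf y]=[T\mathbf y]\,T$ for any rotation $T$. Therefore

$$
\Lambda\,{\rm tr}\,[\mathbf y_N]M=\phi_{N+1}-\phi_N-\frac{{\rm tr}\,ZL_{N,p}(\theta)}{N-p},\qquad
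\phi_N=\sum_{j=1}^{N-p-1}\frac{{\rm tr}\,[\mathbf y_N]\,T_{N,N-j}}{j}.
\tag{16}
$$

The sum over $N$ telescopes, starting from $\phi_{p+1}=0$. Integrating with $c(\theta)$ and summing over $p$, we arrive at the exact identity

$$
\sum_{N=0}^{K-1}\langle\mathbf q_N\cdot\mathbf s^c_N\rangle
=\frac\gamma\Lambda\Big(\Phi^c_K-\sum_{N=1}^{K-1}\sum_{j=1}^{N}\frac1j\int c\,A_j\,d\theta\Big),
\tag{17}
$$

where

$$
\Phi^c_K=\sum_{j=1}^{K-1}\frac1j\big\langle{\rm tr}\,[\mathbf s^c_{K-j}]\,T_{K,K-j}\big\rangle .
$$

Let $\ell_K=1+\ln K$ and $S^c_K=\max_{N\le K}\langle|\mathbf s_N^c|^2\rangle^{1/2}$. Since $|{\rm tr}\,[\mathbf y]T|\le2|\mathbf y|$, we have $|\Phi_K^c|\le2\ell_KS_K^c$. We omit the superscript when $c=\sin\theta$.

We apply Eq. (17) twice. First take $c=q$. Then $\mathbf s^q_{N+1}=T_{N+1,N}(\mathbf s_N^q+\mathbf q_N)$, and Eqs. (10) and (17) give

$$
(S^q_K)^2\le\gamma K\Big(\pi+\frac{16}{\Lambda}\Big)+\frac{4\gamma\ell_K}{\Lambda}\,S_K^q .
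\tag{18}
$$

By the reflection symmetry, $\gamma S_K$ and $S_K^{\cos}$ are at most $S^q_K$, so both grow no faster than $\sqrt K$.

This justifies the use of Eq. (7) at long times. A bounded initial value $\mathbf s_0$ adds $(2n/K)\langle T_{K,0}\mathbf s_0\cdot\mathbf s_K^c\rangle$ to the two coefficients, with $c=\sin\theta$ and $c=\cos\theta$ respectively. These terms are $O(K^{-1/2})$. So are the contributions of $\dot{\mathbf P}$ and of incomplete half turns.

Now take $c=\sin\theta$, for which the last term of Eq. (17) vanishes. Within half turn $N$,

$$
\langle s_z\rangle=\langle\mathbf e_N(\theta)\cdot\mathbf s_N\rangle+g(\theta),\qquad
g(\theta)=\int_0^\theta e^{-\gamma(\theta-\theta')}\sin\theta'\,d\theta' .
$$

Also, $\int qg\,d\theta=\int\sin\theta\,(\gamma g+g')\,d\theta=\pi/2$. This cancels the constant in $\eta'_K$ and leaves

$$
\gamma\eta_K-\eta'_K=\frac{2n\gamma}{K\Lambda}\,\Phi_K=O\Big(\frac{\ln K}{\sqrt K}\Big).
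\tag{19}
$$

The pair $(\eta_K,\eta'_K)$ is bounded, and each of its limiting values obeys

$$
\boxed{\;\eta(v)=\omega_0\tau\,\eta'(v)\;}
\tag{20}
$$

for every $v>0$ and every $\omega_0\tau$. Level quantization can change the magnitude of the impurity force, but its direction remains exactly that given by the kinetic equation.

In the moderately clean limit the magnitude is fixed as well. Young's inequality for the kernel in Eq. (8) gives $\langle|\int\cos\theta\,\mathbf e_N\,d\theta|^2\rangle\le\pi/\gamma$ and $|\int g\cos\theta\,d\theta|\le\pi/2\gamma$. Hence

$$
|\eta_K'-\pi n|\le2n\Big(\sqrt{\pi/\gamma}\;S_K+\frac{\pi}{2\gamma}\Big).
$$

We introduce

$$
v_*=\frac{1}{2\pi k_F}\sqrt{\frac{\omega_0}{\pi\tau}},\qquad
\epsilon=2\omega_0\tau\sqrt K+\frac{4v_*}{v}\,\frac{\ell_K}{\sqrt K},\qquad
x=S_K\sqrt{\frac{\gamma}{\pi K}} .
$$

The velocity $v_*$ is the scale that separates the two regimes of Ref. [9]. Equation (19) now gives $|\gamma\eta_K/\pi n-1|\le\epsilon x+1/\gamma$, and $1/\gamma\le\epsilon/2$. The same estimate, applied to $\langle|\mathbf s_N|^2\rangle$ for each $N\le K$, gives $x^2\le1+\epsilon x+\epsilon/2$. Thus $x\le1+\epsilon$, and

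$$
\Big|\frac{\eta_K}{\pi n\omega_0\tau}-1\Big|\le\frac32\,\epsilon+\epsilon^2
\tag{21}
$$

for all $v$, $\tau$ and $K$. In particular, at any fixed $v/v_*$,

$$
\boxed{\;\lim_{K\to\infty}\;\lim_{\omega_0\tau\to0}\;\frac{\eta_K}{\pi n\omega_0\tau}=1 .\;}
\tag{22}
$$

The viscosity is constant across the crossover. This includes $v\sim v_*$, where neither the golden rule nor the Landau-Zener formula can be used.

We show next that the inner limit in Eq. (22) exists and does not depend on the disorder being Gaussian. In Refs. [8,9] the impurities sit at independent random angles. Each rotates $\mathbf s$ by a finite angle $\vartheta$ about a random axis in the plane, and $\gamma$ is the mean sum of $1-\cos\vartheta$ per unit $\theta$. We let their concentration grow at a fixed distribution of $\vartheta$, not confined to $0$ and $\pi$.

Replace every $N\Lambda$ in Eq. (6) by $N\Lambda+\lambda$. Then $[\mathbf s_K]=(\partial_\lambda T_{K,0})T_{K,0}^{-1}$, so that

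$$
|\mathbf s_K|^2=-\tfrac12\,\partial_\lambda^2\;{\rm tr}\,T_{K,0}(\lambda)\,T_{K,0}(0)^{\rm T}\Big|_{\lambda=0}.
$$

Let $Y(\theta)$ be the averaged tensor product of $2K$ matrices $R(\theta)$, with $N\Lambda$ replaced by $\sqrt\gamma\,\mu_i$ in the $i$th factor. The quantity $\gamma\eta_K$ is a linear combination of second derivatives of $Y(\pi)$ with respect to the $\mu_i$, which stay fixed in the limit. Because different angles are independent,

$$
\partial_\theta Y=\big(-\gamma\mathcal A+\sqrt\gamma\,\sin\theta\,\mathcal B\big)Y,\qquad \mathcal B=\sum_i\mu_iZ_i .
\tag{23}
$$

Only the matrix $\mathcal A$ depends on the kind of disorder. It is symmetric, vanishes on rotationally invariant tensors, and is positive definite on their complement. Let $\Pi$ project on the invariant tensors. The operator $\mathcal B$ maps these to $z$ components of vectors, on which $\mathcal A=1$ by the definition of $\gamma$. Thus $\Pi\mathcal B\Pi=0$ and $\mathcal A\mathcal B\Pi=\mathcal B\Pi$.

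Solving for the damped part gives $(1-\Pi)Y=\gamma^{-1/2}\sin\theta\,\mathcal B\Pi Y+O(1/\gamma)$, plus a transient of width $1/\gamma$. Inserting this in the equation for $\Pi Y$, we find

$$
Y(\pi)=\Pi\exp\big(\tfrac\pi2\,\Pi\mathcal B^2\Pi\big)+O(\gamma^{-1/2}).
$$

The estimate is uniform for bounded complex $\mu_i$, so it may be differentiated. The limit does not contain $\mathcal A$, and Eq. (22) therefore holds for impurities of finite strength.

We return to Gaussian disorder and calculate $\eta_0=\eta(v\to0)$ at arbitrary $\gamma$. For this step we use the rate argument of Refs. [9,10], which treats successive avoided crossings as independent. Unlike the results above, it comes without an error bound. The disorder average that it requires will be done exactly.

For a vortex at rest the levels are $\omega_0(2k\pm\chi/\pi)$, with $k$ an integer. Here $e^{\pm i\chi}$ are the eigenvalues of the spinor transfer matrix $U$ over one half turn [8]. Levels touch at $U=\pm1$, that is, when the rotation $T=CR_0(\pi)$ is the identity. The two signs correspond to the two kinds of neighboring pairs. They are equivalent, because $\mathbf w\to-\mathbf w$ sends $U$ to $-\sigma_zU\sigma_z$.

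Near such a point a pair of levels has the Hamiltonian $\omega_0\,\boldsymbol\varphi\cdot\boldsymbol\sigma/2\pi$, where $\boldsymbol\varphi$ is the rotation vector of $T$. The motion gives $\dot{\boldsymbol\varphi}=2k_Fv\,\mathbf a$, with $\mathbf a=\int\sin\theta\,\mathbf e_0\,d\theta$. A passage at distance $\varphi_\perp$ from the origin causes a transition with probability $\exp(-\pi\varphi_\perp^2/2\Lambda|\mathbf a|)$, which is a cross section $2\Lambda|\mathbf a|$.

The normalized invariant measure on rotations is $d^3\varphi/8\pi^2$ near the identity. Let $\delta(T)$ be the delta function for this measure. The transition rate of a given pair is then $k_Fv\Lambda\langle|\mathbf a|^2\delta(T)\rangle/4\pi^2$. The power is $\omega_0$ times this rate [9], so

$$
\eta_0=n\,\big\langle|\mathbf a|^2\,\delta(T)\big\rangle .
\tag{24}
$$

The condition $T=1$ requires $\mathbf e_0(\pi)=-\hat z$ and fixes one further angle. That angle is uniformly distributed at given $|\mathbf a|$, since a constant rotation of $\mathbf w$ about $\hat z$ shifts it. We are left with Brownian paths on the sphere that run from one pole to the other.

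The diffusion operator has eigenvalues $E_l=\gamma l(l+1)/2$, with projectors $P_l$. The antipodal end point supplies a factor $(-1)^l$. The weights $\sum_i{\rm Tr}\,P_le_iP_{l'}e_i$ equal $l+1$ for $l'=l+1$, equal $l$ for $l'=l-1$, and vanish otherwise. Therefore

$$
\begin{aligned}
\Gamma(u)&\equiv\langle\mathbf e_0(\theta)\cdot\mathbf e_0(\theta+u)\,\delta(T)\rangle\\
&=\sum_{l\ge0}(-1)^le^{-(\pi-u)E_l}\big[(l+1)e^{-uE_{l+1}}+l\,e^{-uE_{l-1}}\big]\\
&=\sum_{l\ge1}(-1)^{l-1}\,l\,e^{-\pi E_{l-1}}\big[e^{-\gamma lu}-e^{-\gamma l(\pi-u)}\big].
\end{aligned}
\tag{25}
$$

The double integral in $|\mathbf a|^2$ reduces to $\int\Gamma(u)[(\pi-u)\cos u+\sin u]\,du$. Since $\Gamma(\pi-u)=-\Gamma(u)$, this equals $\frac\pi2\int\Gamma(u)\cos u\,du$, and

$$
\boxed{\;\eta_0=\pi n\sum_{l=1}^\infty(-1)^{l-1}\,\frac{\gamma l^2}{1+\gamma^2l^2}\,\big(1+e^{-\pi\gamma l}\big)\,e^{-\pi\gamma l(l-1)/2}.\;}
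\tag{26}
$$

The term free of exponentials is exactly $\eta_{\rm kin}$. For $\gamma\gg1$ the corrections are of order $e^{-\pi\gamma}$, so the rate argument agrees with the exact result (22).

For small $\gamma$ we resum the series. The sum $\sum_{l\in\mathbb Z}(-1)^le^{-\pi\gamma l(l-1)/2}$ vanishes, as is seen by pairing $l$ with $1-l$. This allows us to write

$$
\eta_0=\frac{\pi n}{\gamma}\sum_{l\in\mathbb Z}(-1)^le^{-\pi\gamma l^2/2}\,\frac{\cosh(\pi\gamma l/2)}{1+\gamma^2l^2}.
$$

The last fraction equals $\frac12\int_{-\pi/2}^{\pi/2}e^{\gamma lu}\cos u\,du$. Poisson summation then gives

$$
\begin{aligned}
\eta_0&=\frac{\sqrt2\,\pi n}{\gamma^{3/2}}\sum_{k=1,3,\dots}e^{-\pi k^2/2\gamma}\int_{-\pi/2}^{\pi/2}e^{\gamma u^2/2\pi}\cos u\,\cos ku\;du\\
&\simeq\frac{\pi^2n}{\sqrt2}\,(\omega_0\tau)^{3/2}\,e^{-\pi\omega_0\tau/2},\qquad\omega_0\tau\gg1 .
\end{aligned}
\tag{27}
$$

This viscosity comes from rare configurations in which many weak impurities together close the gap. It vanishes at every order of an expansion in the impurity potential.

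The I-V characteristics follow from the balance between $\mathbf F$ and the Magnus force, $\pi n\,\hat z\times(\mathbf v_s-\mathbf v)$, where $\mathbf v_s$ is the superfluid velocity. With $j=nev_s$ and $E=vB/c$, the conductivities of a layer are $\sigma_{xx}=\eta ec/\pi B$ and $\sigma_{xy}=(\pi n-\eta')ec/\pi B$. Equation (20) becomes

$$
\sigma_{xx}(E)=\omega_0\tau\Big[\frac{nec}{B}-\sigma_{xy}(E)\Big].
\tag{28}
$$

As the field is varied, the two nonlinear conductivities move along a straight line, whose slope measures $\omega_0\tau$.

For $\omega_0\tau\ll1$ the characteristic has no feature at $v_*$. For $\omega_0\tau\gg1$ the golden rule gives no absorption below $2k_Fv=\omega_0$, because Eq. (2) contains no frequency above $2k_Fv$. This is the form taken here by the suppression found in Ref. [5]. With $\omega_0=2$ meV, $k_F=0.5$ Å$^{-1}$ and $B=1$ T, the threshold is near 3 V/cm.

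Equation (27) shows that the suppression saturates, so that a law $\exp(-V_0/V)$ cannot continue to $V=0$. The remaining ohmic conductivity is about one third of the kinetic value at $\omega_0\tau=3$, and about $10^{-4}$ of it at $\omega_0\tau=10$. We estimate that it is reached for $k_Fv\ll1/\omega_0\tau^2$. The distances $\varphi_\perp\sim\sqrt\Lambda$ are then smaller than the scale $\gamma$ on which the distribution of $T$ varies.

These results have limits. The model omits pinning, inelastic broadening and overheating of the core, and it is only a qualitative guide when $k_F\xi\sim1$. Equations (20) and (26) rely on Gaussian disorder. If a single impurity can close the gap, the mechanism of Ref. [6] will exceed Eq. (27) in very clean samples.

At fixed $\omega_0\tau$ and intermediate velocity we have not found $\eta(v)$ itself. There we have Eq. (20), the finite time bound (21), and the long time bound $\eta\le\pi n\omega_0\tau(1+16/\pi\Lambda)$, which follows from Eq. (18). Equation (22) establishes the analogue of the conjecture of Refs. [11,12] for the vortex, whose levels belong to the circular unitary ensemble of dimension two. We do not claim it for large Gaussian matrices.

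In conclusion, the correlations that make the core spectrum discrete can be summed to all orders in one combination of the two force components. The friction and the transverse force keep the ratio $\omega_0\tau$ at every velocity, and moderately clean flux flow is ohmic from adiabatic to fast motion. In cleaner samples the Landau-Zener rate gives a finite viscosity at low voltage, exponentially small in $\omega_0\tau$. Measuring the longitudinal and Hall characteristics on the same sample would test these predictions through Eq. (28).
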